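# Energy levels in polarization superlattices: a reciprocal strain model and exact limits on the intersubband shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electromechanical coupling in polarization superlattices is treated analytically. The existing fully-coupled model lets strain shift the electron levels but omits the stress that the electrons exert in return, so in a doped structure it derives from no energy functional. We restore this stress and obtain the strain, field and confining potential explicitly in terms of the electron density, for any growth direction and layer profile. Let $1+K$ be the factor by which coupling reduces the field of an undoped superlattice. For deep wells of any width, the fractional red shift of the first intersubband transition is proved to lie between $0$ and $1-(1+K)^{-2/3}$, and both limits are sharp. Wide wells follow the upper limit to within an explicit error that allows for finite barriers, unequal masses and tunneling. The red shift is not universal: it reverses for shallow wells and for doped wells in weak fields. The piezoelectric correction to the field obeys a sharp bound at any doping and temperature. In heavily doped AlN/GaN, the electron stress is estimated to cancel 4–6 meV of the previously predicted 19 meV shift.

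## I. Introduction

Intersubband transitions (ISBTs) in AlGaN/GaN superlattices (SLs) reach the telecommunication wavelengths [1,2]. Their energies depend on built-in fields of several MV/cm, which are large enough to deform the lattice. The choice of strain model therefore affects the predicted wavelength of a device.

In the standard model, Hooke's law fixes the strain before the field is calculated. Jogai, Albrecht and Pan [3] replaced it by a fully-coupled model that includes the converse piezoelectric effect. They found closed expressions for the strain and field of an undoped, two-layer, $c$-plane SL. Their numerical solutions for ten doped samples gave ISBT red shifts of 5–19 meV, which they explained qualitatively by a weaker field and a lower barrier.

Coupled calculations have since been extended to InGaN wells [4], nonlinear elasticity [5], arbitrary growth directions [6] and finite-element treatments with free charge [7]; see Ref. [8] for a review. The same coupling has recently been used to interpret the permittivity of ScAlN [9]. To our knowledge, this work leaves two matters open. The sign and size of the ISBT shift are known only from individual numerical examples. Also, the ISBT calculations are coupled in one direction only as far as the deformation potential is concerned: strain moves the band edge, but filling the band produces no stress.

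That stress is familiar in other settings. It helps to drive coherent acoustic phonons in nitride wells [10], and our constitutive law is the one that Chern *et al.* [11] use for that problem. It has also been included for GaAs electron layers [12] and ZnSe/ZnS SLs [13]. Here we determine how it combines with the converse piezoelectric effect to shift the static subbands. We call the resulting model *reciprocal*.

We begin with undoped SLs and derive two-sided limits on the ISBT shift, Eqs. (17) and (22), together with a condition for a blue shift, Eq. (23). The $2/3$ power in these limits is that of the ideal triangular well [14]. The positivity of the shift for infinite barriers is essentially a result of Lavine [15] (see also Ref. [16]), whose argument we adapt. The upper limit at all widths and the error bound for an actual periodic structure are the additions made here.

We then turn to doped SLs. We bound the field correction without solving the self-consistent problem, Eq. (25), find the doping at which the shift changes sign, Eq. (26), and evaluate the effect of the electron stress, Eq. (27).

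Section II sets out the model. Section III A treats undoped SLs and Sec. III B doped SLs. Section IV summarizes the results and their limits.

## II. Model description

An electron in a crystal with strain $\gamma_{ij}$ has its energy shifted by $a_{ij}\gamma_{ij}$, where $a_{ij}$ is the deformation potential. With electron density $n$, the electric enthalpy is therefore

$$
H=\tfrac12C_{ijkl}\gamma_{ij}\gamma_{kl}-e_{ijk}\mathcal E_i\gamma_{jk}-\tfrac12\varepsilon_{ij}\mathcal E_i\mathcal E_j-\mathcal E_iP^{\rm s}_i+n\,a_{ij}\gamma_{ij}. \tag{1}
$$

Here $\mathcal E_i$ is the electric field, $P^{\rm s}_i$ is the spontaneous polarization, and $C_{ijkl}$, $e_{ijk}$ and $\varepsilon_{ij}$ are the elastic, piezoelectric and clamped dielectric tensors. Repeated indices are summed. The stress and electric displacement are

$$
\sigma_{ij}=C_{ijkl}\gamma_{kl}-e_{kij}\mathcal E_k+a_{ij}n,\qquad
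D_i=e_{ijk}\gamma_{jk}+\varepsilon_{ij}\mathcal E_j+P^{\rm s}_i . \tag{2}
$$

The standard model (std) keeps the first term of $\sigma_{ij}$. The fully-coupled model (cpl) keeps the first two, and the reciprocal model (rec) keeps all three.

### A. Strain tensor for planar strain

Let $z$ be the growth axis, in any crystal direction, and express all tensors in the growth frame. They may vary arbitrarily with $z$. The buffer fixes the in-plane strain, and the in-plane field is taken to vanish, so we write $\mathcal E=\mathcal E_z$.

Let $\gamma^0_{ij}(z)$ be the standard strain. Any further displacement depends only on $z$. Calling its derivative $\mathbf g$, we have

$$
\gamma_{ij}=\gamma^0_{ij}+\tfrac12(g_i\delta_{jz}+g_j\delta_{iz}). \tag{3}
$$

Mechanical equilibrium and a free surface require $\sigma_{iz}=0$ everywhere. Define $M_{ik}=C_{izkz}$, $h_i=e_{ziz}$ and $d_i=a_{iz}$. Elastic stability makes $M$ positive definite. Since $C_{izkl}\gamma^0_{kl}=0$, Eq. (2) gives

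$$
\mathbf g=M^{-1}(\mathbf h\,\mathcal E-\mathbf d\,n). \tag{4}
$$

The lattice response thus enters the electronic problem through three scalars,

$$
\kappa=\varepsilon+\mathbf h\cdot M^{-1}\mathbf h,\qquad
\mu=\mathbf h\cdot M^{-1}\mathbf d,\qquad
\nu=\mathbf d\cdot M^{-1}\mathbf d, \tag{5}
$$

where $\varepsilon=\varepsilon_{zz}$. For $z$ along $[000\bar1]$ and $a_{zz}=a_c$, they are

$$
\kappa=\varepsilon+e_{33}^2/C_{33},\qquad \mu=-e_{33}a_c/C_{33},\qquad \nu=a_c^2/C_{33}.
$$

The first is the effective permittivity of Ref. [3].

### B. Poisson equation

Let $P^0(z)$ be the total polarization along $z$ in the standard model. Equations (2)–(5) give

$$
D_z=\kappa\mathcal E+P^0-\mu n. \tag{6}
$$

Each electron therefore carries a lattice dipole $-\mu$.

Gauss's law reads $D_z'=e(N_d-n)$, where $e>0$ is the elementary charge and $N_d$ is the ionized donor density. Each period is neutral, and at zero bias $\int\mathcal E\,dz=0$ over a period. Hence

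$$
\mathcal E=\frac1\kappa\left(X-\frac1\Lambda\int\frac{X}{\kappa}\,dz\right),\qquad
X(z)=e\int_0^z(N_d-n)\,dz'-P^0+\mu n, \tag{7}
$$

where $\Lambda=\int dz/\kappa$ and integrals without limits run over one period. Equations (3), (4) and (7) give the strain and field for any $n(z)$.

### C. Schrödinger equation

At zero in-plane wave vector, the envelope functions satisfy

$$
-(p\psi')'+V\psi=E\psi,\qquad p=\hbar^2/2m^*(z), \tag{8}
$$

with Bloch conditions. Let $V^0$ be the band edge at the standard strain and $\phi$ the electrostatic potential. The additional strain shifts the edge by $\mathbf d\cdot\mathbf g$, so

$$
V=V^0-e\phi+\mu\mathcal E-\nu n. \tag{9}
$$

An exchange-correlation potential can be added without affecting this section. The results of Sec. III B use the Hartree approximation.

The potential (9) derives from the energy

$$
W[n]=\tfrac12\int(\kappa\mathcal E^2-\nu n^2)\,dz. \tag{10}
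$$

To see this, vary $n$ at fixed electron number. Because $\int\mathcal E\,dz=0$, Eq. (7) gives $\delta W=\int(\mathcal E\,\delta X-\nu n\,\delta n)\,dz$. Integration by parts with $\mathcal E=-\phi'$ then yields $\delta W=\int(V-V^0)\,\delta n\,dz$.

Inside a uniform, uniformly doped layer, $\kappa\mathcal E'=e(N_d-n)+\mu n'$. When Eq. (9) is differentiated twice, the two terms in $n'$ cancel:

$$
V''_{\rm rec}=\frac{e^2}{\kappa}(N_d-n)-\lambda n'',\qquad
\lambda=\nu-\frac{\mu^2}{\kappa}=\mathbf d\cdot\left(M+\frac{\mathbf h\mathbf h^{T}}{\varepsilon}\right)^{-1}\mathbf d\ge0. \tag{11}
$$

The electrons interact through the Coulomb force and a contact attraction of strength $\lambda$. The cancellation is the static form of the known absence of interference between piezoelectric and deformation-potential scattering [17].

The fully-coupled model keeps $\mu\mathcal E$ in Eq. (9) but drops $\mu n$ and $\nu n$. It gives instead

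$$
V''_{\rm cpl}=\frac{e^2}{\kappa}(N_d-n)-\frac{e\mu}{\kappa}n'. \tag{12}
$$

The last term cannot come from an energy. Consider two density changes $G_1'$ and $G_2'$, with $G_1$ and $G_2$ supported inside the layer. If $V$ were a functional derivative, $\int G_1'\,\delta V[G_2']\,dz$ would be symmetric in the two changes. Its Coulomb part is symmetric, but the term $\mu\mathcal E$ adds $(e\mu/\kappa)\int G_1G_2'\,dz$, which is antisymmetric. The electron stress removes this term exactly.

## III. Results and discussion

We study the subband separation $\Gamma=E_2-E_1$, which Ref. [3] identifies with the ISBT energy. Subscripts $a$ and $b$ denote the barrier and the well.

The numbers below are hand evaluations of the formulas for $c$-plane structures. For GaN (AlN) we take $e_{33}=1.020$ (1.569) C/m² [18] and $C_{33}=405$ (373) GPa [19]. We also use the representative values $\varepsilon/\varepsilon_0=8.9$ (8.5), $m^*/m_0=0.20$ (0.33), and $a_c=-8.3$ eV in both materials. Then $\kappa/\varepsilon-1=0.033$ (0.088), $\mu/e=0.21$ (0.35) Å, and $\lambda_b=26$ eV Å³. The inequalities do not depend on these choices.

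### A. Undoped superlattices

Without electrons, the reciprocal and fully-coupled models coincide. Consider two layers of widths $w_a$ and $w_b$ with a nonzero polarization step. Orient $z$ so that the potential rises across the well, which for AlN/GaN means along $[000\bar1]$. Up to a constant,

$$
V=\begin{cases}\Delta-F_az,&-w_a<z<0,\\ F_bz,&0<z<w_b,\end{cases}
\qquad F_aw_a=F_bw_b . \tag{13}
$$

Equations (7) and (9) give $F_b^{\rm cpl}=ew_a(P^0_a-P^0_b)/(w_a\kappa_b+w_b\kappa_a)$ and

$$
F^{\rm cpl}_{a,b}=\frac{F^{\rm std}_{a,b}}{1+K},\qquad
1+K=\frac{w_a\kappa_b+w_b\kappa_a}{w_a\varepsilon_b+w_b\varepsilon_a},\qquad
\Delta^{\rm cpl}=\Delta^{\rm std}-\frac{\mu_aF_a^{\rm cpl}+\mu_bF_b^{\rm cpl}}{e}. \tag{14}
$$

We assume $K>0$ and write $s=(1+K)^{-2/3}$. The natural length and energy of the triangular well are $l=(p_b/F_b)^{1/3}$ and $E_t=F_bl$.

#### 1. Deep wells of any width

Let $\Delta\to\infty$ and drop the subscript $b$. With $x=z-w/2$, the potential is $Fx$ between hard walls at $x=\pm w/2$. The Hellmann–Feynman theorem gives $d\Gamma/dF=\langle x\rangle_2-\langle x\rangle_1\equiv Z$.

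We first recall a standard property of the two lowest states [15,16]. Their Wronskian vanishes at both walls. Its derivative is proportional to $\psi_1\psi_2$ and changes sign once. The Wronskian therefore has no interior zero, and $\psi_2/\psi_1$ is strictly monotonic. Consequently $\rho=\psi_2^2-\psi_1^2$ is negative on a single interval $(x_-,x_+)$ and positive outside it. Since $\int\rho\,dx=0$, the ratio $\psi_2^2/\psi_1^2$ must tend to a value above one at one wall at least.

For either state, $Q=p\psi'^2+(E-Fx)\psi^2$ obeys $Q'=-F\psi^2$. Let $f$ be a polynomial of degree at most two. Integration by parts gives $\int f'p\psi'^2dx=\langle f'(E-Fx)\rangle$. Integrating $(fQ)'$ then gives

$$
\big[f\,p\psi'^2\big]_{-w/2}^{w/2}=\big\langle 2f'(E-Fx)-Ff\big\rangle . \tag{15}
$$

With $f=1$, the right side equals $-F$ for both states. Thus $B=p(\psi_2'^2-\psi_1'^2)$ has the same value at the two walls. It is positive at one of them, so $B>0$. With $f=x$, subtracting the two states gives

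$$
2\Gamma-3FZ=wB>0 .
$$

For the opposite inequality we follow Lavine and take $f=x^2-w^2/4$:

$$
4E\langle x\rangle=5F\langle x^2\rangle-Fw^2/4. \tag{16}
$$

Suppose that $Z=0$ at some $F>0$. Then $\int\rho\,dx=\int x\rho\,dx=0$, and Eq. (16) gives

$$
4\Gamma\langle x\rangle_1=5F\int(x-x_-)(x-x_+)\rho\,dx>0 .
$$

However, $E_1(F)$ is even and concave, so $\langle x\rangle_1=dE_1/dF\le0$. This is a contradiction, and $Z$ never vanishes for $F>0$. Its sign is positive because $\Gamma\sim1.750E_t$ grows without bound at large $F$.

We have shown that $0<d\ln\Gamma/d\ln F<2/3$. Integrating between the two fields in Eq. (14) gives

$$
\boxed{\;0<\frac{\Gamma^{\rm std}-\Gamma^{\rm cpl}}{\Gamma^{\rm std}}<1-(1+K)^{-2/3}.\;} \tag{17}
$$

The lower limit is approached as $w/l\to0$ and the upper limit as $w/l\to\infty$, so neither can be improved. The limits contain no polarization constant, effective mass or deformation potential. Because the inequalities are strict and the levels converge as $\Delta\to\infty$, they also hold for any given geometry once the barrier is high enough.

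#### 2. Finite barriers and finite period

We now keep the full potential (13), with $m_a\ge m_b$ and any Bloch wave vector. Let $\bar E_j$ be the $j$th level of the same well between hard walls, measured from the well bottom. We assume that $\bar E_2<\min(\Delta,F_bw_b)$ in both models. We first compare the models for a single interface and then bound the effect of the periodic boundary.

Extend the two branches of Eq. (13) to infinity, and call the resulting levels $E_j^\infty$ and their separation $\Gamma_\infty(F,\Delta)$. Rescaling $z$ by $(1+K)^{1/3}$ gives the exact relation

$$
\Gamma_\infty(F^{\rm cpl},\Delta^{\rm cpl})=s\,\Gamma_\infty(F^{\rm std},\Delta^*),\qquad \Delta^*=\Delta^{\rm cpl}/s. \tag{18}
$$

The derivative $\partial\Gamma_\infty/\partial\Delta$ is the difference between the barrier probabilities $\Pi_a$ of the two states. To bound them, note that $S=(p\psi')^2+p(E-V)\psi^2$ obeys $S'=-pV'\psi^2$ on each side of the interface. Integrate inward from both infinities and use the continuity of $\psi$ and $p\psi'$:

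$$
[p_a\Delta+(p_b-p_a)E]\,\psi^2(0)=p_bF_b(1-\Pi_a)-p_aF_a\Pi_a\le p_bF_b .
$$

Hence $\psi^2(0)\le p_bF_b/(p_a\Delta)$. In the barrier, $\psi$ decays at least at the rate $\sqrt{(\Delta-E)/p_a}$, and $E\le\bar E_2$. Put $\Delta_-=\min(\Delta^{\rm std},\Delta^*)$ and assume that it exceeds $\bar E_2^{\rm std}$. For every offset between $\Delta^{\rm std}$ and $\Delta^*$, both states then satisfy

$$
0\le\Pi_a\le\bar\Pi=\frac{p_bF_b^{\rm std}}{2\Delta_-\sqrt{p_a(\Delta_--\bar E_2^{\rm std})}}. \tag{19}
$$

Therefore $|\partial\Gamma_\infty/\partial\Delta|\le\bar\Pi$.

Next, let $E_j^N$ and $E_j^D$ be the levels of the cell $(-w_a,w_b)$ with Neumann and Dirichlet ends. By the min–max principle, the $j$th miniband lies between them. So does $E_j^\infty$ for $j=1,2$, because the extended potential exceeds $\bar E_2$ outside the cell. Also $E_j^D\le\bar E_j$.

Pass from the Neumann to the Dirichlet condition at one end by adding $\beta\psi^2(\text{end})$ to the energy, with $0\le\beta<\infty$. Then $\partial E_j/\partial\beta=\psi_j^2(\text{end})$. Let $u$ and $v$ solve Eq. (8) at energy $\bar E_j$, starting inward from that end with $(\psi,p\psi')=(1,0)$ and $(0,1)$. On any adjacent interval $I$ where both are positive, Sturm comparison gives $\psi_j/\psi_j(\text{end})\ge u+\beta v$. Normalization and the Cauchy–Schwarz inequality give

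$$
\psi_j^2(\text{end})\le\frac1{\int_I(u+\beta v)^2}\le\frac{\int_Iu^2}{\left(\int_Iu^2+\beta\int_Iuv\right)^2}.
$$

Integrating over $\beta$, at one end and then at the other, we obtain

$$
E_j^D-E_j^N\le\eta_j=\sum_{\rm ends}\left(\int_Iuv\,dz\right)^{-1}. \tag{20}
$$

Both terms are explicit and exponentially small. At the barrier end, put $q_j=\sqrt{(\Delta-\bar E_j)/p_a}$. At a distance $y$ from the end, $u\ge\cosh q_jy$ and $v\ge(\sinh q_jy)/(p_aq_j)$. At the well end, $u$ and $v$ solve the Airy equation in $\xi=(F_bz-\bar E_j)/E_t$, and $\int uv\,d\xi=[\xi uv-u_\xi v_\xi]$. Let $\xi_j$ be the value of $\xi$ at $z=w_b$, and let $I$ extend to $\xi=-2$. The two terms are then

$$
\eta_j^{(a)}\le\frac{2(\Delta-\bar E_j)}{\sinh^2q_jw_a},\qquad
\eta_j^{(b)}\simeq0.66\,E_t\exp\!\left(-\tfrac43\xi_j^{3/2}\right), \tag{21}
$$

the second being the form for large $\xi_j$.

Combining Eqs. (18)–(20), with $\eta=\eta_1+\eta_2$, gives

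$$
\boxed{\;\big|\Gamma^{\rm cpl}-(1+K)^{-2/3}\,\Gamma^{\rm std}\big|\le s\,|\Delta^*-\Delta^{\rm std}|\,\bar\Pi+\eta^{\rm cpl}+s\,\eta^{\rm std}.\;} \tag{22}
$$

This result applies to the complete undoped Hamiltonian of Ref. [3], including the barrier field, the mass mismatch, the strain-dependent offset and the miniband dispersion.

As an example, take the 20 Å/60 Å AlN/GaN SL of that paper, with $\Delta^{\rm std}=1.7$ eV and a standard well field of 3.0 MV/cm. Then $K=0.073$, $\bar E_2^{\rm std}=1.05$ eV, $\Delta^*-\Delta^{\rm std}=45$ meV and $\bar\Pi=0.062$. The first term on the right of Eq. (22) is 2.7 meV, and the other two add up to about 1.5 meV. The red shift is therefore $0.046\,\Gamma^{\rm std}$ to within 4.5 meV. The triangular-well value $\Gamma^{\rm std}\approx0.45$ eV gives 21 meV, compared with the numerical 19.5 meV of Ref. [3].

Table I compares the upper limit in Eq. (17) with the shifts reported for the eight samples with AlN barriers. These samples are doped and have finite barriers, so the comparison is a check outside the hypotheses of Eq. (17). All eight lie within the limits, and each series approaches the upper limit as the well widens.

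**Table I.** Fractional red shifts obtained from the energies tabulated in Ref. [3], and the upper limit in Eq. (17).

| SL | $w_a/w_b$ (Å) | $K$ | Shift in Ref. [3] (%) | Upper limit (%) |
|---|---|---|---|---|
| A | 46/13 | 0.044 | 0.5 | 2.8 |
| B | 46/18 | 0.048 | 1.2 | 3.1 |
| C | 38/20 | 0.051 | 1.7 | 3.3 |
| D | 46/33 | 0.055 | 2.7 | 3.5 |
| E | 46/45 | 0.059 | 3.2 | 3.8 |
| H | 27.3/13.8 | 0.051 | 0.9 | 3.2 |
| I | 27.3/16.1 | 0.052 | 1.2 | 3.4 |
| J | 27.3/22.6 | 0.057 | 2.2 | 3.6 |

#### 3. Shallow wells

Some condition on the barrier height is necessary for a red shift. Let $w_a\to\infty$ and then $w_b\to\infty$, so that $F_a=0$ and $K=\kappa_b/\varepsilon_b-1$. At $E=\Delta$, the bounded barrier solution is constant. By Sturm's oscillation theorem, the number of bound states thus equals the number of zeros of $\mathrm{Ai}'$ above $-\Delta/E_t$.

There is exactly one bound state if $1.019<\Delta/E_t<3.248$. Suppose that this holds in both models. The second miniband then tends to the barrier edge, and $\Gamma$ becomes the photoionization threshold $\Delta-E_1$.

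Equation (14) gives $\Delta^{\rm std}-\Delta^{\rm cpl}=z_*(F_b^{\rm std}-F_b^{\rm cpl})$, where $z_*=\mu_b/(eK)$. Measure energies from the barrier edge and use the standard ground state as a trial function for the coupled problem. This gives

$$
\Gamma^{\rm cpl}-\Gamma^{\rm std}\ge(F_b^{\rm std}-F_b^{\rm cpl})(1-\Pi_a)(\bar z-z_*),
$$

where $\bar z$ is the mean position of the part of that state lying in the well.

In the well, $\psi\propto\mathrm{Ai}(\xi_0+z/l)$. Since $\psi$ has no node and $\psi'(0)>0$, we have $-2.338<\xi_0<-1.019$. The Airy function is log-concave to the right of its first zero, because $(\ln\mathrm{Ai})''=-\mathrm{Ai}^{-2}\int_\xi^\infty\mathrm{Ai}^2$. Hence $\bar z$ decreases as $\xi_0$ increases. At $\xi_0=-1.019$, where $\mathrm{Ai}'=0$, the virial theorem gives $\bar z=\tfrac23|\xi_0|l$. It follows that

$$
\Gamma^{\rm cpl}>\Gamma^{\rm std}\quad\text{whenever}\quad 0.679\,l^{\rm std}>z_* . \tag{23}
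$$

For GaN, $z_*=6.4$ Å. A field of 1.5 MV/cm and an offset of 0.25 eV satisfy all the conditions. Coupling then raises the transition energy, even though it weakens the field and lowers the barrier.

### B. Doped superlattices

#### 1. Bound on the field correction

To isolate the piezoelectric correction, we keep the band edges at their standard values and omit the electron stress. The ionized donor profile is fixed but arbitrary, and so are the temperature and the band structure. The argument applies to periodic arrays of wires or dots as well as to layers.

In any of these geometries, a field $\boldsymbol{\mathcal E}$ induces an additional strain $\zeta$. It satisfies $\int\zeta'_{ij}(C_{ijkl}\zeta_{kl}-e_{kij}\mathcal E_k)=0$ for every admissible strain $\zeta'$. Write the resulting polarization as $A\boldsymbol{\mathcal E}$, and let $(\cdot,\cdot)$ denote the scalar product integrated over a cell.

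Then $(\boldsymbol{\mathcal E}_1,A\boldsymbol{\mathcal E}_2)=\int\zeta_1C\zeta_2$, so $A$ is symmetric and nonnegative. The Cauchy–Schwarz inequality gives $A\le K_m\varepsilon$, where $K_m$ is the largest eigenvalue of $\varepsilon^{-1}\mathsf eC^{-1}\mathsf e^T$ in the cell and $\mathsf e$ is the piezoelectric tensor. For layers, $A=\kappa-\varepsilon$, and we may use the smaller value $K_m=\max(\kappa/\varepsilon-1)$. We assume $K_m\le1$.

Let $\delta$ denote the coupled minus the standard value. Each electron state minimizes the free energy in its own potential at the same electron number. Adding these two minimum conditions gives the usual monotonicity relation $\int\delta V\,\delta n\le0$ [20]. By Gauss's law, this integral equals $(\delta\boldsymbol{\mathcal E},\delta\mathbf D)$, where $\delta\mathbf D=(\varepsilon+A)\delta\boldsymbol{\mathcal E}+A\boldsymbol{\mathcal E}^{\rm std}$. In the norms weighted by $\varepsilon$ and $A$,

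$$
\|\delta\boldsymbol{\mathcal E}\|_\varepsilon^2+\|\delta\boldsymbol{\mathcal E}\|_A^2
\le-(\delta\boldsymbol{\mathcal E},A\boldsymbol{\mathcal E}^{\rm std})
\le\sqrt{K_m}\,\|\delta\boldsymbol{\mathcal E}\|_A\,\|\boldsymbol{\mathcal E}^{\rm std}\|_\varepsilon . \tag{24}
$$

The ratio $t=\|\delta\boldsymbol{\mathcal E}\|_A/\|\delta\boldsymbol{\mathcal E}\|_\varepsilon$ is at most $\sqrt{K_m}$, and $t/(1+t^2)$ increases for $t\le1$. Therefore

$$
\boxed{\;\|\boldsymbol{\mathcal E}^{\rm cpl}-\boldsymbol{\mathcal E}^{\rm std}\|_\varepsilon\le\frac{K_m}{1+K_m}\,\|\boldsymbol{\mathcal E}^{\rm std}\|_\varepsilon .\;} \tag{25}
$$

By Eq. (14), an undoped SL approaches equality when its more strongly coupled layer becomes thin. The bound is thus sharp for layers. No doping profile or temperature can raise this root-mean-square correction above 8.1% in an AlN/GaN stack. The 7% found in Ref. [3] is close to the worst case.

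#### 2. Reversal of the shift by doping

We return to the reciprocal model. Consider a uniformly doped hard-wall well with only its first subband occupied and sheet density $N_s=N_dw_b$. The levels are nondegenerate, so the implicit function theorem gives a self-consistent solution that is smooth in $F_b$ and $N_d$ near $N_d=0$.

Put $E_0=\pi^2p_b/w_b^2$. At zero field, $\langle x^2\rangle_j=w_b^2[1/12-1/(2\pi^2j^2)]$. Inserting this in Eq. (16) gives the familiar quadratic Stark shift

$$
\frac{j^2\pi^2-15}{48\pi^2j^4}\,\frac{(F_bw_b)^2}{E_0}.
$$

At zero field and to first order in the doping, $n=N_d[1-\cos(2\pi z/w_b)]$. By Eq. (11), the part of the induced potential that is even about the well center is

$$
N_d\left(\lambda_b-\frac{e^2w_b^2}{4\pi^2\kappa_b}\right)\cos\frac{2\pi z}{w_b}+\text{const}.
$$

The odd part gives no first-order shift. The cosine averages to $-1/2$ in the first state and to zero in the second. Subtracting the standard result, in which $\kappa=\varepsilon$ and $\lambda=0$, we find

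$$
\Gamma^{\rm rec}-\Gamma^{\rm std}=
-\frac{75-4\pi^2}{256\pi^2}\,\frac{(F_b^{\rm std}w_b)^2}{E_0}\left[1-\frac1{(1+K)^2}\right]
+\frac{N_d}{2}\left[\lambda_b+\frac{e^2w_b^2}{4\pi^2}\left(\frac1{\varepsilon_b}-\frac1{\kappa_b}\right)\right], \tag{26}
$$

with corrections of order $F_b^4$, $F_bN_d$ and $N_d^2$.

The two terms have opposite signs. In weak fields, the shift therefore changes from red to blue at a donor density proportional to $F_b^2$. For a 30 Å GaN well with $K=0.06$ and $N_d=8\times10^{19}$ cm⁻³, the second term is 1.6 meV. It exceeds the first at fields below about 1.6 MV/cm.

#### 3. Effect of the electron stress

For the same well at any field, subtract the fully-coupled potential from Eq. (9) at equal density. Equation (7) gives

$$
V_{\rm rec}-V_{\rm cpl}=-\lambda_bn+\frac{e\mu_b}{\kappa_b}\left(\int_0^zn\,dz'-\frac{N_sz}{\kappa_b\Lambda}\right)+\text{const}.
$$

Set $n=N_s\psi_1^2$ and define $J=\int\psi_2^2(z)\int_0^z\psi_1^2(z')\,dz'\,dz$. To first order in $N_s$, and exactly in the field,

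$$
\Gamma^{\rm rec}-\Gamma^{\rm cpl}=\lambda_bN_s\int\psi_1^2(\psi_1^2-\psi_2^2)\,dz
+\frac{e\mu_bN_s}{\kappa_b}\left(J-\frac12-\frac{Z}{\kappa_b\Lambda}\right). \tag{27}
$$

For a triangular well, $Z=1.17\,l$. Trapezoidal sums over tabulated Airy values give $\int\psi_1^4dz=0.42/l$, $\int\psi_1^2\psi_2^2dz=0.16/l$ and $J=0.77$. Thus

$$
\Gamma^{\rm rec}-\Gamma^{\rm cpl}\simeq0.26\,\frac{\lambda_bN_s}{l}+\frac{e\mu_bN_s}{\kappa_b}\left(0.27-\frac{1.17\,l}{\kappa_b\Lambda}\right). \tag{28}
$$

Samples D and E have $N_s=2.6\times10^{13}$ and $3.6\times10^{13}$ cm⁻². Matching their reported separations to $1.750\,p_b/l^2$ gives $l=7.0$ and 7.7 Å. Equation (28) then gives blue shifts of about 4 and 6 meV, against the red shifts of 19.4 and 18.7 meV in Ref. [3].

These two figures are estimates. They neglect barrier penetration and the rearrangement of the electrons, and they depend on the uncertain value of $a_c$. They indicate that the electron stress is a sizable part of the coupling shift at the densities used in optical switches.

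## IV. Summary and conclusions

The fully-coupled model of a doped polarization SL becomes consistent with an energy functional once the electron stress is included. For any growth direction and layer profile, the lattice then reduces to the three coefficients $\kappa$, $\mu$ and $\nu$. Equations (7) and (9) can be inserted directly into an existing Schrödinger–Poisson solver.

In undoped deep wells, coupling lowers the first ISBT by a fraction between zero and $1-(1+K)^{-2/3}$. Wide wells with finite barriers follow the upper limit to within the error in Eq. (22). Shallow wells, and doped wells in weak fields, can shift in the opposite direction. The piezoelectric correction to the field is bounded by $K_m/(1+K_m)$ at any doping and temperature.

All results assume linear continuum elasticity, and those for $\Gamma$ assume a single parabolic band. We have not proved Eq. (17) for heavily doped wells or for thin wells whose second level is near the barrier edge. The doped level shifts are leading-order results, and a comparison with absorption peaks would also require the usual many-body corrections.
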